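\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{question}[lemma]{Question}
\newtheorem{slogan}[lemma]{Slogan}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\rk}{rk}

\title{Good Bounds for Unbounded Functions in Systems of True Complexity One}
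\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi=(\phi_1,\dots,\phi_r)$ be a system of linear forms of true complexity $1$, and let $G=\FF_p^n$. Manners proved that the associated multilinear average of bounded functions is polynomially controlled by the $U^2$-norm of any one of them. We show that this one function need not be bounded. If $p$ is odd, $f_j\colon G\to\CC$ is arbitrary and $\|f_i\|_\infty\le1$ for $i\ne j$, then
\[
 \Big|\EE_{x\in G^d}f_1(\phi_1(x))\cdots f_r(\phi_r(x))\Big|\le\|\widehat{f_j}\|_\infty^{1/C}\,\|f_j\|_1^{1-1/C},
\]
where $C$ depends only on $p$ and $r$. Hence the dual functions of $\Phi$ can be approximated at every point, to within $\eta$, by functions of Fourier algebra norm at most $\eta^{-C}$.

We also obtain an exponent independent of $p$, for systems of any true complexity, when $f_j$ has a majorant that is pseudorandom merely in the cut norm. In complexity $1$ this covers sets of size $O(\log|G|)$.
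\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $G=\FF_p^n$. A system $\Phi=(\phi_1,\dots,\phi_r)$ of linear forms $\ZZ^d\to\ZZ$ induces maps $\phi_i\colon G^d\to G$, and so gives an average
\[
 \Lambda_\Phi(f_1,\dots,f_r)=\EE_{x\in G^d}\prod_{i=1}^r f_i(\phi_i(x))
\]
of functions $f_i\colon G\to\CC$. For indicator functions this counts linear configurations. One wants to know what kind of uniformity of a single $f_j$ forces the average to be small.

Green and Tao \cite{green-tao} bounded $\Lambda_\Phi$ by $\|f_j\|_{U^{s+1}}$, for $1$-bounded functions, when $\Phi$ has \emph{Cauchy--Schwarz complexity} at most $s$ at $j$. This means that the other forms can be split into $s+1$ classes, none of which has $\phi_j$ in its span. Gowers and Wolf \cite{gowers-wolf} discovered that a weaker condition can suffice. We say that $\Phi$ has \emph{true complexity} at most $s$ over $\FF_p$ if the tensors $\phi_1^{\otimes(s+1)},\dots,\phi_r^{\otimes(s+1)}$ are linearly independent over $\FF_p$. The two notions already differ for a generic system of six forms in three variables. For such systems of true complexity $1$, Manners \cite[Theorem 1.5]{manners-six} proved $U^2$ control with a polynomial bound, and he later extended this to all systems.

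\begin{theorem}[Manners {\cite[Theorem 1.1.5]{manners-general}}]\label{thm:manners}
Suppose $\Phi$ consists of $r$ forms with coefficients at most $L$ in absolute value, and has true complexity at most $s$ over $\FF_p$. There is $c=c(r,L)\in(0,1]$ such that
\[
 |\Lambda_\Phi(f_1,\dots,f_r)|\le\|f_j\|_{U^{s+1}}^{c}
\]
for all $j$, all $n$ and all $1$-bounded $f_1,\dots,f_r\colon\FF_p^n\to\CC$.
\end{theorem}

Systems of Cauchy--Schwarz complexity $1$ have a further property, which this theorem does not reproduce. For such a system there are vectors $v_+,v_-\in\FF_p^d$ with $\phi_j(v_\pm)=1$ such that each other form vanishes at one of them. Replace $x$ by $x+v_+a+v_-a'$, with $a,a'\in G$, and use the inequality
\begin{equation}\label{eq:fourier}
 \Big|\EE_{a,a'\in G}f(y+a+a')g(a)g'(a')\Big|\le\|\widehat f\|_\infty\|g\|_2\|g'\|_2 .
\end{equation}
This gives $|\Lambda_\Phi|\le\|\widehat{f_j}\|_\infty$ when the other functions are $1$-bounded, with no assumption on $f_j$. So $f_j$ could be the normalized balanced function of an arbitrarily sparse set.

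In Theorem \ref{thm:manners}, on the other hand, an unbounded $f_j$ costs a power of $\|f_j\|_\infty$. Relative counting lemmas such as that of Conlon, Fox and Zhao \cite{cfz} do admit unbounded functions, but they ask for a majorant obeying a linear forms condition, which excludes sets of size $|G|^{o(1)}$.

\begin{question}\label{q:main}
Does Fourier control of a system of true complexity $1$ persist when nothing is assumed about $f_j$ beyond its total mass? If so, are the bounds still polynomial?
\end{question}

Our main result answers both parts positively for each odd prime.

\begin{theorem}\label{thm:endpoint}
Let $p$ be an odd prime, and let $\Phi$ be a system of $r$ linear forms of true complexity at most $1$ over $\FF_p$. There is $C=C(p,r)\ge1$ with the following property. For all $n$ and $j$, and all $f_1,\dots,f_r\colon\FF_p^n\to\CC$ with $\|f_i\|_\infty\le1$ for $i\ne j$,
\begin{equation}\label{eq:endpoint}
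 |\Lambda_\Phi(f_1,\dots,f_r)|\le\|\widehat{f_j}\|_\infty^{1/C}\,\|f_j\|_1^{1-1/C}.
\end{equation}
\end{theorem}

For six forms in three variables the case $p=2$ holds as well (Remark \ref{rem:two}). Since $\|\widehat f\|_\infty\le\|f\|_{U^2}$, it follows that for each fixed $p$ the hypothesis $\|f_j\|_\infty\le1$ in the inequality of \cite{manners-six} can be weakened all the way to $\|f_j\|_1\le1$.

The theorem can be read as a description of the \emph{dual function}
\begin{equation}\label{eq:dual}
 D_j(y)=\EE_{x:\,\phi_j(x)=y}\ \prod_{i\ne j}f_i(\phi_i(x)).
\end{equation}
Theorem \ref{thm:manners} tests $D_j$ only against bounded functions, so it says nothing about the values of $D_j$ on a sparse set. We get an approximation with no exceptional set.

\begin{corollary}\label{cor:uniform}
In the setting of Theorem \ref{thm:endpoint}, for each $\eta\in(0,1]$ there is $g\colon G\to\CC$ with $\|D_j-g\|_\infty\le\eta$ and $\sum_\xi|\widehat g(\xi)|\le\eta^{-C}$.
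\end{corollary}

Uniform approximation of multiple correlations is the subject of a problem of Frantzikinakis \cite[Problem 1]{frantzikinakis}, and it does not follow from approximation in mean. Indeed, Bri\"et and Labib \cite{briet-labib} constructed dual functions of higher order on $\FF_p^n$ that cannot be uniformly approximated by polynomial phases of the expected degree; see also Bri\"et and Green \cite{briet-green}.

The exponent in \cite{manners-six} does not depend on $p$, whereas ours does. Our second result recovers this uniformity, and treats every true complexity, under a mild hypothesis on $|f_j|$. The natural norm here is the \emph{cut norm}
\[
 \|f\|_{\Box^t}=\sup\Big|\EE_{z\in G^t}f(z_1+\dots+z_t)\,b_1(z)\cdots b_t(z)\Big|,
\]
where $b_l$ ranges over the $1$-bounded functions on $G^t$ that do not depend on $z_l$. One has $\|f\|_{\Box^2}=\|\widehat f\|_\infty$ and $\|f\|_{\Box^t}\le\|f\|_{U^t}$.

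\begin{theorem}\label{thm:majorant}
Let $p$ be any prime and $s\ge1$. Suppose $\Phi$ consists of $r$ forms with coefficients at most $L$ in absolute value, and has true complexity at most $s$ over $\FF_p$. Let $\|f_i\|_\infty\le1$ for $i\ne j$, and suppose that for some $\nu\colon G\to[0,\infty)$ and $\delta\in(0,1]$ we have
\[
 |f_j|\le\nu,\qquad\|\nu-1\|_{\Box^{s+1}}\le\delta,\qquad\|f_j\|_{\Box^{s+1}}\le\delta .
\]
Then $|\Lambda_\Phi(f_1,\dots,f_r)|\le C\delta^{1/C}$, where $C=C(r,s,L)$ is independent of $p$ and $n$.
\end{theorem}

Up to constants, the case $\nu=1$ is Theorem \ref{thm:manners}, which we use in the proof. A real function $f\ge-1$ of small cut norm needs no separate majorant, since $|f/2|\le1+f/2$. So a one-sided bound is enough. Applying this to the normalized balanced function of a set gives the following, which includes the case $G=\ZZ/p\ZZ$.

\begin{corollary}\label{cor:sample}
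Let $\Phi$ be as in Theorem \ref{thm:majorant}, with $s=1$. Let $A$ be a non-empty multiset in $G$ with $|\EE_{a\in A}e(\xi\cdot a/p)|\le\delta$ for all $\xi\ne0$. Then, for every choice of $1$-bounded $f_i$ \textup{(}$i\ne j$\textup{)},
\[
 \Big|\EE_{y\in A}D_j(y)-\EE_{y\in G}D_j(y)\Big|\le C\delta^{1/C},\qquad C=C(r,L).
\]
\end{corollary}

By Hoeffding's inequality, $O(\delta^{-2}\log|G|)$ random elements form such a multiset with high probability. For comparison, Altman \cite{altman} showed that at least of the order of $n^2$ random differences are needed for three-term progressions in $\FF_p^n$.

To see the difficulty in Theorem \ref{thm:endpoint}, take $p\ge5$ and the six forms
\[
 z\qquad\text{and}\qquad x+ky+k^3z\quad(-2\le k\le2).
\]
A relation between their squares would annihilate $1,k,\dots,k^4$, so the true complexity is $1$. But with $(\gamma_k)=(1,-4,6,-4,1)$ we have
\[
 \sum_k\gamma_k(x+ky+k^3z)^3=72\,xz(2y+5z).
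\]
Attach to the form $x+ky+k^3z$ the cubic phase $w\mapsto e(\gamma_k(w_1^3+\dots+w_n^3)/p)$. These five functions have exponentially small $U^3$-norm, and yet their dual function is $p^{-|z|}$, where $|z|$ is the Hamming weight. So cubic phases really contribute once $f_j$ is allowed to concentrate, and one cannot reduce to the case in which the other functions are characters. The proof rests instead on the following.

\begin{slogan}\label{slogan}
In a system of true complexity $1$, any phase that can survive on a single fiber of $\phi_j$ behaves as though the system had Cauchy--Schwarz complexity $1$.
\end{slogan}

That is, there are still two directions $v_\pm$ along which such a phase splits as a function of $a$ times a function of $a'$, although its individual factors do not. We find them by showing that the cubic relations on a fiber live on independent blocks of forms, and then solving one quadratic equation for each block.

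\begin{remark}\label{rem:open}
The statement one would most like is \eqref{eq:endpoint} for all primes, with $C$ depending only on the integer system $\Phi$. We do not prove this. Our argument depends on $p$ in two ways: it uses inverse theorems over $\FF_p^n$ (so it is not a pure Cauchy--Schwarz argument), and it solves the quadratic equations over $\FF_p$ rather than over the rationals. We also leave open general systems when $p=2$, and the removal of the majorant when $s\ge2$. An absolute exponent is impossible in either theorem, by \cite[Theorem 1.7]{manners-six}.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:fibers} contains the linear algebra behind Slogan \ref{slogan}. Section \ref{sec:tools} collects what we need about polynomial phases, including the inverse theorems we quote. Theorem \ref{thm:endpoint} and Corollary \ref{cor:uniform} are proved in Section \ref{sec:endpoint}. Section \ref{sec:majorant} proves Theorem \ref{thm:majorant}, and can be read independently of Sections \ref{sec:fibers}--\ref{sec:endpoint}. Both proofs repeatedly substitute a dual function for one of the $f_i$, a standard device which is prominent in \cite{manners-general,peluse-prendiville}.

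\subsection{Notation}
We write $e(t)=\exp(2\pi it)$ and $\widehat f(\xi)=\EE_xf(x)e(-\xi\cdot x/p)$. The norms $\|f\|_q$ refer to the uniform probability measure. We set $\Delta_hf(x)=f(x+h)\overline{f(x)}$ and $\partial_hP(x)=P(x+h)-P(x)$.

By relabelling, we take $j=1$ in all proofs, and we put $I=\{2,\dots,r\}$. We view the $\phi_i$ as linear forms on $V=\FF_p^d$; dividing out their common kernel, we may assume $d\le r$ in the proof of Theorem \ref{thm:endpoint}. For $v\in V$ and $a\in G$ we write $va=(v_1a,\dots,v_da)\in G^d$, so that $\phi_i(va)=\phi_i(v)a$. Let $X_0=\{x\in G^d:\phi_1(x)=0\}$. Its cosets are the \emph{fibers}.

In a system of finite true complexity any two forms are linearly independent. Hence, if $f_2,\dots,f_r$ are $1$-bounded, the dual functions \eqref{eq:dual} satisfy, for $i\in I$,
\begin{equation}\label{eq:stash}
 \|D_i\|_\infty\le\|f_1\|_1,\qquad
 |\Lambda_\Phi(f_1,\dots,f_r)|^2\le\|D_i\|_2^2=\Lambda_\Phi(f_1,\dots,\overline{D_i},\dots,f_r).
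\end{equation}

\section{Preliminaries concerning the fibers of one form}\label{sec:fibers}

Throughout this section $\phi_1^{\otimes2},\dots,\phi_r^{\otimes2}$ are linearly independent. Let $U=\ker\phi_1\le V$, and for $i\in I$ let $\psi_i=\phi_i|_U$, which is non-zero. Rescaling $\phi_i$ only dilates $f_i$, so we may assume that any two proportional $\psi_i$ are equal. If $\psi_i=\psi_{i'}$ with $i\ne i'$, we call $i$ and $i'$ \emph{twins}. Let $S\subseteq I$ be the set of indices without a twin.

Give $\FF_p^I$ the coordinatewise product and the pairing $\langle\alpha,\lambda\rangle=\sum_i\alpha_i\lambda_i$. For $v\in V$ write $[v]=(\phi_i(v))_{i\in I}$. The space of relations of degree $t$ on a fiber is
\[
 N_t=\Big\{\alpha\in\FF_p^I:\sum_i\alpha_i\psi_i^{\otimes t}=0\Big\}
 =\big\{[u_1]\cdots[u_t]:u_1,\dots,u_t\in U\big\}^\perp .
\]
Note that $[u]N_{t+1}\subseteq N_t$ for $u\in U$, and that no element of $N_t$ has support of size one. The hypothesis on $\Phi$ enters through the following lemma.

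\begin{lemma}\label{lem:inject}
Let $w\in V$ have $\phi_1(w)=1$. Then the map $N_2\to U^*$ given by $\alpha\mapsto\sum_i\alpha_i\phi_i(w)\psi_i$ is injective.
\end{lemma}

\begin{proof}
If $\alpha$ is in the kernel, the symmetric bilinear form $\sum_{i\in I}\alpha_i\phi_i^{\otimes2}$ vanishes on $U\times U$ and on $\{w\}\times U$. It is therefore a multiple of $\phi_1^{\otimes2}$, and so $\alpha=0$.
\end{proof}

This leaves very little room for cubic relations. The use of a stabilizer algebra in the next proof is familiar from the analogue of Kneser's theorem for products of codes \cite{mirandola-zemor}.

\begin{lemma}\label{lem:blocks}
The space $N_3$ has a basis $\gamma_1,\dots,\gamma_m$ \textup{(}possibly empty\textup{)} whose supports $I_1,\dots,I_m$ are disjoint, and such that the sum of the spaces $W_k=\spn(\psi_i:i\in I_k)$ is direct.
\end{lemma}

\begin{proof}
We may assume $N_3\ne0$. Let $J$ be the union of the supports of the elements of $N_3$, and let $W=\spn(\psi_i:i\in J)$. Extend scalars to an algebraic closure $K$ of $\FF_p$. As $K$ is infinite, some $\gamma\in N_3\otimes K$ has support exactly $J$.

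Let $\cC\le K^J$ consist of the restrictions to $J$ of the vectors $[u]$ with $u\in U\otimes K$, so that $\dim\cC=\dim W$. Let $N\le K^J$ consist of the elements of $N_2\otimes K$ supported on $J$. Lemma \ref{lem:inject} embeds $N$ in $W\otimes K$, so $\dim N\le\dim\cC$. Since $\gamma\cC\subseteq N$, we conclude that $\gamma\cC=N$.

Now put $\cA=\{\lambda\in K^J:\lambda\cC\subseteq\cC\}$. If $\gamma'\in N_3\otimes K$ then $\gamma'\cC\subseteq N=\gamma\cC$, so $\gamma'\in\gamma\cA$. Conversely $\gamma\cA\subseteq N_3\otimes K$, because an element of $\cA$ can be absorbed into one factor of a product of three elements of $\cC$. Thus $N_3\otimes K=\gamma\cA$.

The set $\cA$ is a unital subalgebra of $K^J$, so it is spanned by the indicator functions of the parts of a partition $J=I_1\cup\dots\cup I_m$. Hence the vectors $\gamma1_{I_k}$ form a basis of $N_3\otimes K$. Take an element of $N_3$ which is not identically zero on $I_k$ and multiply it by $1_{I_k}$. The result $\gamma_k$ is a non-zero multiple of $\gamma1_{I_k}$ with entries in $\FF_p$, so these vectors form a basis of $N_3$. Finally $\cC=\bigoplus_k1_{I_k}\cC$, which says that $\dim W=\sum_k\dim W_k$.
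\end{proof}

We call $I_1,\dots,I_m$ the \emph{blocks}. The support of any element of $N_3$ is a union of blocks.

\begin{lemma}\label{lem:quartic}
\leavevmode
\begin{enumerate}
\item The pairs of twins are exactly the blocks with $\dim W_k=1$. In particular they are disjoint, and every other block lies in $S$.
\item If $I'$ is obtained from $I$ by deleting one index from each pair of twins, then $(\psi_i)_{i\in I'}$ has true complexity at most $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair of twins is the support of an element of $N_3$. Each block has at least two elements, so the pair is a block. Conversely, if $\dim W_k=1$ then any two elements of $I_k$ are twins, and so make up all of $I_k$. This proves (i).

For (ii), it suffices to show that the support of any non-zero $\beta\in N_4$ contains a pair of twins. Suppose $\beta_i\ne0$, and choose $u\in U$ with $\psi_i(u)\ne0$. Then $\beta[u]\in N_3$ is non-zero at $i$. So $i$ lies in a block $I_k$, and $\beta$ vanishes nowhere on $I_k$. If $u'\in\ker\psi_i$, then $\beta[u']\in N_3$ vanishes at $i$, hence on all of $I_k$, and so $\psi_{i'}(u')=0$ for every $i'\in I_k$. Therefore $\dim W_k=1$, and $I_k$ is a pair of twins.
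\end{proof}

We can now produce the two directions.

\begin{proposition}\label{prop:directions}
Let $p$ be odd. There are $v_+,v_-\in V$ with $\phi_1(v_+)=\phi_1(v_-)=1$ such that $\lambda=[v_+][v_-]$ satisfies:
\begin{enumerate}
\item $\lambda\in N_2^\perp$;
\item $\lambda[v]\in N_3^\perp$ for every $v\in V$;
\item $\lambda$ is supported on $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $w$ with $\phi_1(w)=1$. For $\alpha\in N_2$ and $u\in U$ we have
\[
 \langle\alpha,[w+u]^2\rangle=\langle\alpha,[w]^2\rangle+2\langle\alpha,[w][u]\rangle .
\]
By Lemma \ref{lem:inject} and duality, every linear functional on $N_2$ has the form $\alpha\mapsto\langle\alpha,[w][u]\rangle$. So, after changing $w$, we may assume that $[w]^2\in N_2^\perp$.

We set $v_\pm=w\pm u_0$, with $u_0\in U$ to be chosen. Then $\lambda=[w]^2-[u_0]^2$, and (i) holds whatever $u_0$ is. This implies (ii) for $v\in U$, since $[v]N_3\subseteq N_2$. It remains to arrange (iii), and (ii) for $v=w$. The latter is the system of equations
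\begin{equation}\label{eq:conic}
 Q_k(u_0)=\langle\gamma_k,[w]^3\rangle\quad(1\le k\le m),\qquad\text{where }Q_k(u)=\langle\gamma_k,[w][u]^2\rangle .
\end{equation}
The value $Q_k(u_0)$ depends only on the functional that $u_0$ induces on $W_k$. By Lemma \ref{lem:blocks} these functionals can be prescribed independently, so we may treat one block at a time.

Suppose $\dim W_k\ge2$. If $u$ lies in the radical of $Q_k$, then $\gamma_k[u]\in N_2$ lies in the kernel of the map of Lemma \ref{lem:inject}, so $\psi_i(u)=0$ for all $i\in I_k$. Thus $Q_k$ has rank $\dim W_k$. A quadratic form of rank at least two over $\FF_p$ takes every value, so the $k$th equation can be solved.

Otherwise $I_k=\{i,i'\}$ is a pair of twins. Then $1_{\{i\}}-1_{\{i'\}}\in N_2$, so $\phi_i(w)^2=\phi_{i'}(w)^2$. We prescribe $\psi_i(u_0)=\phi_i(w)$. Now $\lambda$ vanishes on $I_k$, which gives the $k$th equation and also (iii).
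\end{proof}

\begin{remark}\label{rem:two}
If $p=2$, $r=6$ and $d=3$, the forms are six of the seven points of the Fano plane. Let $\phi_2$ be the third point on the line joining $\phi_1$ to the missing point. The other two lines through $\phi_2$ cover $\phi_2,\dots,\phi_6$ and avoid $\phi_1$. So the Cauchy--Schwarz complexity is $1$, and \eqref{eq:endpoint} holds with $C=1$.
\end{remark}

\section{Tools for polynomial phases}\label{sec:tools}

In this section and the next, $p$ is odd and $\Phi$ is as in Section \ref{sec:fibers}. A map $P$ from an $\FF_p$-vector space to $\RR/\ZZ$ is a \emph{polynomial of degree at most $t$} if all its $(t+1)$-fold differences vanish. We call it \emph{quadratic} if $t=2$ and \emph{cubic} if $t=3$. The constant
\[
 d^tP(h_1,\dots,h_t)=\partial_{h_1}\cdots\partial_{h_t}P
\]
is then a symmetric multilinear form with values in $\frac1p\ZZ/\ZZ\cong\FF_p$.

For a multilinear form $T$ put $\bias(T)=\EE e(T)$. Thus $\|e(P)\|_{U^t}^{2^t}=\bias(d^tP)$, and a bilinear form $B$ has bias $p^{-\rk B}$. Lovett \cite[Theorem 1.5]{lovett} proved that any two $t$-linear forms on $G$ satisfy
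\begin{equation}\label{eq:lovett}
 \bias(T+T')\ge\bias(T)\bias(T').
\end{equation}
We use two polynomial inverse theorems. The case $t=2$ below is due to Gowers, Green, Manners and Tao \cite[Corollary 1.2]{ggmt}, and the case $t=3$ to Green and Peluse \cite[Theorem 1.1]{green-peluse}.

\begin{theorem}\label{thm:inverse}
Let $t\in\{2,3\}$. If $f\colon\FF_p^n\to\CC$ is $1$-bounded and $\|f\|_{U^{t+1}}\ge\delta>0$, then there is a polynomial $P$ of degree at most $t$ with $|\EE_xf(x)e(P(x))|\ge(\delta/2)^{C_p}$, where $C_p$ depends only on $p$.
\end{theorem}

The next lemma records what can be learned from one fiber on which a polynomial phase is biased. The functions attached to twins are left arbitrary.

\begin{lemma}\label{lem:fiber}
Let $t\in\{2,3\}$, let $R$ be a polynomial of degree at most $t$ on $X_0$, and let $T_i$ \textup{(}$i\in S$\textup{)} be $t$-linear forms on $G$ such that
\[
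 d^tR(u_1a_1,\dots,u_ta_t)=\sum_{i\in S}\psi_i(u_1)\cdots\psi_i(u_t)\,T_i(a_1,\dots,a_t)
\]
for all $u_l\in U$ and $a_l\in G$. Suppose that, for some $1$-bounded functions $g_i$,
\[
 \Big|\EE_{x\in X_0}e(R(x))\prod_{i\in I\setminus S}g_i(\phi_i(x))\Big|\ge\delta .
\]
Then $\bias\big(\sum_{i\in S}\lambda_iT_i\big)\ge\delta^{(2d)^t}$ for every $\lambda\in N_t^\perp$ supported on $S$.
\end{lemma}

\begin{proof}
Let $\chi_1,\dots,\chi_q$ be the distinct forms among the $\psi_i$ with $i\notin S$. They are linearly independent, by Lemmas \ref{lem:blocks} and \ref{lem:quartic}. Extend them to a basis of $U^*$, and let $\mathbf e_1,\dots,\mathbf e_{d-1}$ be the dual basis of $U$. Write $\lambda$ as a linear combination of the products $[\mathbf e_{k_1}]\cdots[\mathbf e_{k_t}]$. At an index $i$ with $\psi_i=\chi_k$, the only one of these products that does not vanish is $[\mathbf e_k]^t$, so its coefficient is zero. Hence $\lambda$ is a sum of at most $d^t$ products $\mu=[u_1]\cdots[u_t]$, with $u_l\in U$, each supported on $S$.

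Fix such a product. Each function $g_i\circ\phi_i$ is invariant under one of the subgroups $u_lG$ of $X_0$. Replace $x$ by $x+u_1a_1+\dots+u_ta_t$ and apply the Cauchy--Schwarz inequality once for each $a_l$. This removes all the $g_i$, and leaves
\[
 \delta^{2^t}\le\EE_{a_1,\dots,a_t}e\big(d^tR(u_1a_1,\dots,u_ta_t)\big)=\bias\Big(\sum_{i\in S}\mu_iT_i\Big).
\]
Now sum over the products, using \eqref{eq:lovett}.
\end{proof}

Finally, we need to extract the quadratic part of a cubic in a way that commutes with linear maps. For a cubic $P$ define
\[
 H_P(h,h')=(\partial_h\partial_{h'}P)\big(-\tfrac12(h+h')\big).
\]

\begin{lemma}\label{lem:hessian}
The function $H_P$ is a symmetric bilinear form.
\end{lemma}

\begin{proof}
Symmetry is clear. With $T=d^3P$ we have $H_P(h,h')=\partial_h\partial_{h'}P(0)-T(h,h',\frac12(h+h'))$. Since $\partial_{h_1+h_2}=\partial_{h_1}+\partial_{h_2}+\partial_{h_1}\partial_{h_2}$, it follows that
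\begin{multline*}
 H_P(h_1+h_2,h')-H_P(h_1,h')-H_P(h_2,h')\\
 =T(h_1,h_2,h')-T(h_1,h',\tfrac12h_2)-T(h_2,h',\tfrac12h_1)=0 .
\end{multline*}
So $H_P$ is additive in each argument, and hence $\FF_p$-bilinear.
\end{proof}

\section{A proof of Theorem \ref{thm:endpoint}}\label{sec:endpoint}

Both sides of \eqref{eq:endpoint} are homogeneous in $f_1$, so we assume $\|f_1\|_1=1$. Put $\eps=\frac12|\Lambda_\Phi(f_1,\dots,f_r)|$, which we may take to lie in $(0,\frac12]$. We write $\theta\gtrsim1$ to mean that $\theta\ge\eps^{C}$ for some $C$ depending only on $p$ and $r$.

We will alter $f_2,\dots,f_r$ a bounded number of times, always keeping them $1$-bounded and keeping $|\Lambda_\Phi|\gtrsim1$. The function $f_1$ will only be translated. The normalization of $f_1$ is used through \eqref{eq:stash} and the bound
\begin{equation}\label{eq:good-fiber}
 |\Lambda_\Phi(f_1,\dots,f_r)|\le\max_{x_0\in G^d}\Big|\EE_{x\in X_0}\prod_{i\in I}f_i(\phi_i(x_0+x))\Big| .
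\end{equation}

\subsection{Passing to cubic phases}
Let $i\in S$. By \eqref{eq:stash}, the dual function $D_i$ is $1$-bounded and $\Lambda_\Phi(f_1,\dots,\overline{D_i},\dots,f_r)\gtrsim1$. Apply \eqref{eq:good-fiber} to this average, and multiply together the two functions attached to each pair of twins. What results is an average for the system $(\psi_k)_{k\in I'}$, with a translate of $\overline{D_i}$ in position $i$. By Lemma \ref{lem:quartic} and Theorem \ref{thm:manners} (with $L=p$), we get $\|D_i\|_{U^4}\gtrsim1$.

Theorem \ref{thm:inverse} now gives a cubic $P_i$ with $|\EE D_i\,e(P_i)|\gtrsim1$. In other words, we may replace $f_i$ by $e(P_i)$. We do this for each $i\in S$ in turn, and write
\[
 P(x)=\sum_{i\in S}P_i(\phi_i(x)),\qquad T_i=d^3P_i .
\]
For $v_1,v_2,v_3\in V$ and $a_1,a_2,a_3\in G$ we then have
\begin{equation}\label{eq:third}
 d^3P(v_1a_1,v_2a_2,v_3a_3)=\sum_{i\in S}\phi_i(v_1)\phi_i(v_2)\phi_i(v_3)\,T_i(a_1,a_2,a_3).
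\end{equation}

\subsection{Making the cubic relations exact}
In each block $I_k\subseteq S$ choose an index $i_k$, and scale $\gamma_k$ so that $\gamma_k(i_k)=1$. For $i$ in such a block put $P_i'=\gamma_k(i)P_{i_k}$, using any integer representative of $\gamma_k(i)$. For $i\in S$ in no block put $P_i'=0$. Let $E_i=P_i-P_i'$.

We have $d^3E_i=\sum_{l\in S}\lambda_lT_l$, where $\lambda=1_{\{i\}}-\gamma_k(i)1_{\{i_k\}}$ in the first case and $\lambda=1_{\{i\}}$ in the second. In both cases $\lambda\in N_3^\perp$, by Lemma \ref{lem:blocks}. Choose $x_0$ attaining the maximum in \eqref{eq:good-fiber}, and apply Lemma \ref{lem:fiber} with $t=3$ and $R(x)=P(x_0+x)$. This gives $\|e(E_i)\|_{U^3}^8=\bias(d^3E_i)\gtrsim1$.

By Theorem \ref{thm:inverse} there is a quadratic $q_i$ such that $\beta_i=\EE e(q_i-E_i)$ has $|\beta_i|\gtrsim1$. As in the work of Bogdanov and Viola \cite{bogdanov-viola}, a biased phase can be recovered from its derivatives: for every $z\in G$,
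\[
 e(P_i(z))=\beta_i^{-1}\EE_{h\in G}e\big(P_i'(z)-\partial_hE_i(z)+q_i(z+h)\big).
\]
For fixed $h$, the phase on the right is $P_i'$ plus a quadratic. Substitute these identities for all $i\in S$, and fix the best values of the variables $h$. We keep $|\Lambda_\Phi|\gtrsim1$, and the new polynomials, which we again call $P_i$, have $d^3P_i=d^3P'_i$. For the new $P$, equation \eqref{eq:third} becomes
\[
 d^3P(v_1a_1,v_2a_2,v_3a_3)=\sum_{k:\,I_k\subseteq S}\big\langle\gamma_k,[v_1][v_2][v_3]\big\rangle\,T_{i_k}(a_1,a_2,a_3).
\]
Let $v_\pm$ be given by Proposition \ref{prop:directions}. The right-hand side vanishes if $v_1,v_2,v_3\in U$, since $\gamma_k\in N_3$. It also vanishes if $(v_1,v_2)=(v_+,v_-)$, by part (ii) of the proposition. The elements $va$ generate $G^d$, and those with $v\in U$ generate $X_0$. We have therefore arranged that
\begin{enumerate}[label=\textup{(\alph*)}]
\item the restriction of $P$ to each fiber is quadratic;
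\item for all $a,a'\in G$, the function $\partial_{v_+a}\partial_{v_-a'}P$ is constant on $G^d$.
\end{enumerate}

\subsection{Splitting the phase}
Choose $x_0$ attaining the maximum in \eqref{eq:good-fiber} for the new functions, and translate every $f_i$, including $f_1$, by $\phi_i(x_0)$. This preserves $\Lambda_\Phi$, $\|\widehat{f_1}\|_\infty$, (a) and (b), and lets us assume $x_0=0$. By Lemma \ref{lem:hessian},
\begin{equation}\label{eq:second}
 H_P(va,v'a')=\sum_{i\in S}\phi_i(v)\phi_i(v')\,H_{P_i}(a,a')\qquad(v,v'\in V).
\end{equation}
By (a), the polynomial $R=P|_{X_0}$ is quadratic, and so $d^2R$ is the restriction of $H_P$ to $X_0$. Hence Lemma \ref{lem:fiber} applies with $t=2$ and the forms $H_{P_i}$. By parts (i) and (iii) of Proposition \ref{prop:directions}, we may take $\lambda=[v_+][v_-]$. Thus the bilinear form
\[
 B(a,a')=\sum_{i\in S}\lambda_iH_{P_i}(a,a')=H_P(v_+a,v_-a')
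\]
satisfies $p^{-\rk B}\gtrsim1$.

This information came from one fiber, but (b) carries it to all of them: the constant in (b) must be $B(a,a')$. So for every $x\in G^d$,
\[
 P(x+v_+a+v_-a')=P(x+v_+a)+P(x+v_-a')-P(x)+B(a,a').
\]
Moreover, if $i\in I\setminus S$ then $\phi_i(v_+)\phi_i(v_-)=0$, so $f_i(\phi_i(x+v_+a+v_-a'))$ depends on at most one of $a$ and $a'$. It follows that there are $1$-bounded functions $g_x,g_x'$ with
\[
 \Lambda_\Phi(f_1,\dots,f_r)=\EE_{x\in G^d}\ \EE_{a,a'\in G}f_1(\phi_1(x)+a+a')\,g_x(a)\,g_x'(a')\,e(B(a,a')).
\]
Split the range of $a$ into the $p^{\rk B}$ cosets of the kernel of $B$. On each coset $B(a,a')$ depends only on $a'$, so \eqref{eq:fourier} applies. We get $|\Lambda_\Phi|\le p^{\rk B}\|\widehat{f_1}\|_\infty$, and hence $\|\widehat{f_1}\|_\infty\gtrsim1$.

In terms of the original functions, we have proved that $\|\widehat{f_1}\|_\infty\ge(|\Lambda_\Phi|/2)^{C}$, with $C=C(p,r)\ge1$. Applying this to the tensor powers $f_i^{\otimes M}$ on $G^M$ gives $\|\widehat{f_1}\|_\infty^M\ge(|\Lambda_\Phi|^M/2)^C$. Taking $M$th roots and letting $M\to\infty$ completes the proof. \qed

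\begin{proof}[Proof of Corollary \ref{cor:uniform}]
By \eqref{eq:endpoint} and the weighted AM--GM inequality, every $f\colon G\to\CC$ satisfies
\[
 |\EE fD_j|\le\big(\eta^{1-C}\|\widehat f\|_\infty\big)^{1/C}\big(\eta\|f\|_1\big)^{1-1/C}\le\eta^{-C}\|\widehat f\|_\infty+\eta\|f\|_1 .
\]
The right-hand side is the maximum of $\operatorname{Re}\EE f(g+g')$ over all $g,g'$ with $\sum_\xi|\widehat g(\xi)|\le\eta^{-C}$ and $\|g'\|_\infty\le\eta$. Such sums $g+g'$ form a compact convex set. No linear functional separates $D_j$ from this set, so $D_j$ belongs to it.
\end{proof}

\section{A proof of Theorem \ref{thm:majorant}}\label{sec:majorant}

No inverse theorem is used here. In place of polynomial phases we use the class $\cD_t$ of functions $g\colon G\to\CC$ for which $g(z_1+\dots+z_t)$ is a convex combination of products $b_1(z)\cdots b_t(z)$, with $b_l$ being $1$-bounded and independent of $z_l$. These are essentially the generalized convolutions used by Zhao \cite{zhao}. The first three parts of the next lemma are standard, and the fourth is a form of the dual--difference interchange of Peluse and Prendiville \cite{peluse-prendiville}.

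\begin{lemma}\label{lem:duals}
Let $t\ge1$.
\begin{enumerate}
\item The class $\cD_t$ is convex, consists of $1$-bounded functions, and contains the constants of modulus at most $1$. It is closed under products and under substitutions $y\mapsto\lambda y+y_0$ with $\lambda\in\FF_p$ and $y_0\in G$. Also $\cD_t\subseteq\cD_{t+1}$.
\item For every $f$ we have $\|f\|_{\Box^t}=\max_{g\in\cD_t}|\EE fg|$.
\item If $f$ is $1$-bounded then $\|f\|_{U^t}^{2^t}\le\|f\|_{\Box^t}$.
\item Each $g\in\cD_{t+1}$ can be written as $\EE_\omega c_\omega g_\omega$, over a finite probability space, with $|c_\omega|\le1$ and $\|g_\omega\|_\infty\le1$, in such a way that $\EE_\omega\Delta_hg_\omega\in\cD_t$ for every $h\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition; for the last assertion, substitute $z_t+z_{t+1}$ for $z_t$. Write $\Sigma z$ for the sum of the coordinates of $z$. In (ii), clearly $|\EE fg|\le\|f\|_{\Box^t}$ for $g\in\cD_t$. If $b_1,\dots,b_t$ attain the cut norm, equality holds for $g(y)=\EE_{w:\,\Sigma w=y}\prod_lb_l(w)$. This function lies in $\cD_t$ because $g(\Sigma z)=\EE_{w:\,\Sigma w=0}\prod_lb_l(z+w)$.

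For (iii), write $\|f\|_{U^t}^{2^t}$ as an average over $z,z'\in G^t$ of a product of $2^t$ values of $f$ or $\overline f$, taken at the sums formed by choosing $z_l$ or $z_l'$ for each $l$. For fixed $z'$, every factor except $f(\Sigma z)$ omits some $z_l$.

For (iv), write $g(\Sigma z)=\EE_\sigma\prod_{l\le t+1}b_{l,\sigma}(z)$ for $z\in G^{t+1}$. Let $\omega=(\sigma,w)$, with $w$ uniform on $G^t$, and put
\[
 c_\omega=b_{t+1,\sigma}(w,0),\qquad g_\omega(y)=\prod_{l\le t}b_{l,\sigma}(w,y-\Sigma w).
\]
Then $g=\EE_\omega c_\omega g_\omega$. For $z\in G^t$, replacing $w$ by $w+z$ gives
\[
 \EE_\omega\Delta_hg_\omega(\Sigma z)=\EE_{\sigma,w}\prod_{l\le t}b_{l,\sigma}(w+z,h-\Sigma w)\,\overline{b_{l,\sigma}(w+z,-\Sigma w)},
\]
and the $l$th factor does not depend on $z_l$.
\end{proof}

We now prove the theorem by induction on $r$. Implied constants, and exponents $c\in(0,1]$ which may change from line to line, depend only on $r$, $s$ and $L$. Note that $\|f_1\|_1\le\EE\nu\le2$.

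Suppose first that the forms span a space of dimension at most $2$. The symmetric tensors of order $s+1$ on such a space have dimension at most $s+2$, so $r\le s+2$. We can therefore choose $v_1,\dots,v_{s+1}\in V$ with $\phi_1(v_l)=1$ such that each other form vanishes at some $v_l$. Replacing $x$ by $x+\sum_lv_lz_l$ gives $|\Lambda_\Phi|\le\|f_1\|_{\Box^{s+1}}\le\delta$. This includes the base of the induction.

From now on the span has dimension at least $3$. We show that the bounded functions are still controlled in the presence of $f_1$, at first by a norm of one degree too high.

\begin{claim}\label{claim:first}
If $f_2,\dots,f_r$ are $1$-bounded and $i\in I$, then $|\Lambda_\Phi(f_1,\dots,f_r)|\ll\delta^c+\|f_i\|_{U^{s+2}}^c$.
\end{claim}

\begin{proof}
Choose $k$ so that $\phi_1,\phi_i,\phi_k$ are linearly independent, and then $u\in V$ with $\phi_1(u)=\phi_k(u)=0$ and $\phi_i(u)=1$. Let $\Phi'$ be $\Phi$ with $\phi_k$ removed. Replacing $x$ by $x+ua$ and applying the Cauchy--Schwarz inequality with weight $\nu$, we get
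\[
 |\Lambda_\Phi|^2\le2\EE_x\nu(\phi_1(x))\Big|\EE_a\prod_{l\ne1,k}f_l(\phi_l(x+ua))\Big|^2
 =2\EE_a\Lambda_{\Phi'}\big(\nu,(\Delta_{\phi_l(u)a}f_l)_{l\ne1,k}\big).
\]
Write $\nu=1+(\nu-1)$. The function $(\nu-1)/2$ satisfies the hypotheses of the theorem with majorant $(\nu+1)/2$, so by induction $\nu-1$ contributes $O(\delta^c)$. By Theorem \ref{thm:manners} and H\"older's inequality, the constant $1$ contributes at most $2\EE_a\|\Delta_af_i\|_{U^{s+1}}^c\le2\|f_i\|_{U^{s+2}}^{2c}$.
\end{proof}

\begin{claim}\label{claim:second}
If $i\in I$, the function $f_i$ is $1$-bounded, and $f_l\in\cD_{s+2}$ for all $l\in I\setminus\{i\}$, then $|\Lambda_\Phi(f_1,\dots,f_r)|\ll\delta^c+\|f_i\|_{U^{s+1}}^c$.
\end{claim}

\begin{proof}
For $l\in I\setminus\{i\}$, write $f_l=\EE_{\omega_l}c_{l,\omega_l}g_{l,\omega_l}$ as in Lemma \ref{lem:duals}(iv), with the $\omega_l$ independent, and put $\kappa_{l,h}=\EE_{\omega_l}\Delta_hg_{l,\omega_l}\in\cD_{s+1}$. Choose $v\in V$ with $\phi_1(v)=1$ and $\phi_i(v)=0$, and define
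\[
 F_\omega(y)=\EE_{x\in X_0}f_i(\phi_i(x))\prod_{l\in I\setminus\{i\}}g_{l,\omega_l}\big(\phi_l(x)+\phi_l(v)y\big),\qquad\Theta=\EE_\omega|F_\omega|^2 .
\]
Then $|\Lambda_\Phi|\le\EE_{y,\omega}\nu(y)|F_\omega(y)|$, so $|\Lambda_\Phi|^2\le2\EE\nu\Theta$. Expanding the square,
\[
 \Theta(y)=\EE_{x,h\in X_0}\Delta_{\phi_i(h)}f_i(\phi_i(x))\prod_{l\in I\setminus\{i\}}\kappa_{l,\phi_l(h)}\big(\phi_l(x)+\phi_l(v)y\big).
\]
The first factor does not involve $y$, so $\Theta\in\cD_{s+1}$ by Lemma \ref{lem:duals}(i). The hypothesis on $\nu$ therefore gives $\EE\nu\Theta\le\delta+\EE\Theta$. Finally, $\|F_\omega\|_2^2$ is the value of $\Lambda_\Phi$ at the $1$-bounded functions $\overline{F_\omega}$, $f_i$ and $g_{l,\omega_l}$. By Theorem \ref{thm:manners} it is at most $\|f_i\|_{U^{s+1}}^c$, and hence so is $\EE\Theta$.
\end{proof}

Each claim lets us exchange one function for a structured one. Let $t=s+2$ if we use Claim \ref{claim:first}, and $t=s+1$ if we use Claim \ref{claim:second}. Apply the claim with the $1$-bounded function $\overline{D_i}/2$ in position $i$. By \eqref{eq:stash} and Lemma \ref{lem:duals}(iii),
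\[
 |\Lambda_\Phi(f_1,\dots,f_r)|^2\ll\delta^c+\|D_i\|_{\Box^t}^c .
\]
By Lemma \ref{lem:duals}(ii), there is thus some $g\in\cD_t$ such that
\begin{equation}\label{eq:exchange}
 |\Lambda_\Phi(f_1,\dots,f_r)|\ll\delta^c+|\Lambda_\Phi(f_1,\dots,f_{i-1},g,f_{i+1},\dots,f_r)|^c .
\end{equation}

Use \eqref{eq:exchange} with $t=s+2$ for each $i\in I$ in turn, after which $f_2,\dots,f_r$ all lie in $\cD_{s+2}$. Then use it with $t=s+1$ for each $i\in I$ in turn; the hypothesis of Claim \ref{claim:second} persists because $\cD_{s+1}\subseteq\cD_{s+2}$. We obtain $g_2,\dots,g_r\in\cD_{s+1}$ with
\[
 |\Lambda_\Phi(f_1,f_2,\dots,f_r)|\ll\delta^c+|\Lambda_\Phi(f_1,g_2,\dots,g_r)|^c .
\]
If $\phi_1(v)=1$, the last average is the mean of $f_1$ against the function
\[
 y\mapsto\EE_{x\in X_0}\prod_{i\in I}g_i\big(\phi_i(x)+\phi_i(v)y\big).
\]
This function lies in $\cD_{s+1}$ by Lemma \ref{lem:duals}(i), so the average has modulus at most $\|f_1\|_{\Box^{s+1}}\le\delta$. This closes the induction. \qed

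\end{document}
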